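# A calculus proof of the Brascamp–Lieb and Barthe theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gaussians saturate the Brascamp–Lieb inequality and Barthe's reverse inequality, and that the two constants are equal, for every datum. One argument gives both theorems, as well as their forward–reverse generalization. We multiply the functions by Gaussians, maximize a penalized ratio, and apply the first and second derivative tests. The proof uses no optimal transport, heat flow, stochastic calculus, rearrangement or tensorization. It does not depend on whether the inequality has an extremizer.

## 1. Introduction

Let $c_1,\dots,c_m>0$ and let $B_i:\mathbb R^n\to\mathbb R^{n_i}$ be surjective linear maps. Let $C$ be the smallest constant such that

$$\int_{\mathbb R^n}\prod_{i=1}^m f_i(B_ix)^{c_i}\,dx\le C\prod_{i=1}^m\Big(\int f_i\Big)^{c_i}\tag{1}$$

for all non-negative integrable $f_i$. Let $C_r$ be the smallest constant such that, for non-negative measurable functions,

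$$\prod_{i=1}^m f_i(x_i)^{c_i}\le f\Big(\sum_{i=1}^m c_iB_i^*x_i\Big)\ \text{ for all }x_1,\dots,x_m
\quad\Longrightarrow\quad
\prod_{i=1}^m\Big(\int f_i\Big)^{c_i}\le C_r\int f .\tag{2}$$

The constants may be infinite, and $0\cdot\infty=0$ in products of integrals.

Write $Q[y]=Qy\cdot y$. For $Q$ positive definite, the centred Gaussian $e^{-\pi Q[y]}$ has integral $(\det Q)^{-1/2}$. The best constant in (1) for centred Gaussians is therefore

$$C_g=\sup_{Q_1,\dots,Q_m>0}\left(\frac{\prod_i(\det Q_i)^{c_i}}{\det\big(\sum_i c_iB_i^*Q_iB_i\big)}\right)^{1/2}\in(0,\infty].\tag{3}$$

**Theorem 1 (Brascamp–Lieb, Lieb, Barthe).** *For every datum $(c_i,B_i)$ we have $C=C_r=C_g$. Both $C$ and $C_r$ can be computed using centred Gaussians only.*

### Known proofs

- Brascamp and Lieb [7] proved $C=C_g$ for $n_i=1$ by rearrangement. Lieb [12] proved it in general, by a tensorization and rotation argument.
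- Barthe [3] proved all of Theorem 1 by optimal transport. His is the shortest earlier proof that I know. When some $n_i>1$, it rests on Brenier's theorem and on regularity theory for the transport map.
- Heat flow gives the direct inequality [6, 8], and both inequalities under the frame condition [4]. Lehec [11] obtained both from the Boué–Dupuis formula for Brownian motion. These arguments start from a Gaussian extremizer, which need not exist. General data require a further reduction, by splitting along critical subspaces or by approximating the datum.
- Liu, Courtade, Cuff and Verdú [13] proved a forward–reverse inequality containing (1) and (2), using entropic duality and a doubling argument. Courtade and Liu [9] reproved it by combining Lehec's method with critical subspaces, and they established the duality of its constants.

Recent work treats regularized inequalities by transport [1], a forward–reverse inequality for centred log-concave functions [14], and the approximation of geometric forward–reverse data by data equivalent to a given one [15].

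### What is new

The theorems are known. The contribution is the proof, which to my knowledge is new. It is simpler than the earlier proofs in three respects.

1. **It imports no substantial theorem.** Besides calculus and linear algebra, it uses only the Arzelà–Ascoli theorem and the basic properties of the Lebesgue integral.
2. **It has no cases.** The direct and reverse inequalities, all ranks, and data with or without extremizers are treated together.
3. **It is short with all details included.** The core is Proposition 3. The rest is notation and a routine approximation.

The idea is as follows. Multiply the functions by Gaussians and maximize the ratio of the two sides. At a maximum, test against multiplication by exponentials. The derivative tests say exactly that *the Gaussians with the same means and covariances as our functions satisfy the pointwise hypothesis*. Multiplying by a small power of these Gaussians costs nothing to first order, and it makes every function narrower. So even a small reward for narrowness forces the maximizer to be very narrow. At that scale the original functions are almost constant, and the inequality reduces to the Gaussian one.

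Several ingredients have antecedents. The common formulation in Section 2 comes from [9, 13], and its Gaussian duality from [3, 9]. Localizing the functions by multiplying them by Gaussians goes back to an inequality of Ball [2] and is central in [5]. Taking the inverse covariance as the Gaussian's matrix is the choice made in Eldan's stochastic localization [10]. Penalizing to force a maximum is a standard device in maximum principles.

## 2. One inequality containing both

Let $I$ and $J$ be disjoint, non-empty finite sets. For each $k\in I\cup J$ fix a dimension $n_k\ge1$ and a weight $c_k>0$. Put

$$a_k=c_k\quad(k\in I),\qquad a_k=-c_k\quad(k\in J).$$

Give the spaces $U=\bigoplus_{i\in I}\mathbb R^{n_i}$ and $V=\bigoplus_{j\in J}\mathbb R^{n_j}$ the weighted inner products $\langle x,y\rangle=\sum c_k\,x_k\cdot y_k$. Integrals are always taken with respect to the usual Lebesgue measure on $\mathbb R^{n_k}$. Let $L:U\to V$ be linear, with graph

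$$\Gamma=\{x=(x_U,x_V):\ x_V=Lx_U\}.$$

A tuple $Q=(Q_k)$ of positive definite matrices defines block diagonal operators $Q_U$ and $Q_V$. Call $Q$ **admissible** if

$$\sum_k a_kQ_k[x_k]\ge0\qquad\text{for all }x\in\Gamma .$$

This is the first of the two equivalent conditions

$$L^*Q_VL\le Q_U\quad\Longleftrightarrow\quad LQ_U^{-1}L^*\le Q_V^{-1}.\tag{4}$$

They are equivalent because they say $\|T\|\le1$ and $\|T^*\|\le1$ for $T=Q_V^{1/2}LQ_U^{-1/2}$. The admissible tuples form a convex cone, which is non-empty (take $Q_U$ large). Set

$$D=D(L)=\sup_{Q\text{ admissible}}\Big(-\frac12\sum_k a_k\log\det Q_k\Big)\in(-\infty,\infty].$$

**Theorem 2 (forward–reverse inequality [9, 13]).** *The number $e^{D}$ is the smallest constant with the following property. If $f_k:\mathbb R^{n_k}\to[0,\infty)$ are measurable, the $f_j$ with $j\in J$ are integrable, and*

$$\prod_{i\in I}f_i(x_i)^{c_i}\le\prod_{j\in J}f_j(x_j)^{c_j}\qquad\text{for all }x\in\Gamma,\tag{5}$$

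*then*

$$\prod_{i\in I}\Big(\int f_i\Big)^{c_i}\le e^{D}\prod_{j\in J}\Big(\int f_j\Big)^{c_j}.\tag{6}$$

The Gaussians $e^{-\pi Q_k[y]}$ satisfy (5) exactly when $Q$ is admissible. Hence $e^D$ is the best constant for centred Gaussians, and no smaller constant can work. It remains to prove (6) when $D<\infty$, which we do in Sections 3 and 4.

**Theorem 2 implies Theorem 1.** Take $I=\{0\}$, $n_0=n$, $c_0=1$, $J=\{1,\dots,m\}$ and $Lx=(B_1x,\dots,B_mx)$. The largest $f_0$ allowed by (5) is the integrand in (1), so $C=e^{D(L)}$. Admissibility means $Q_0\ge\sum_{j}c_jB_j^*Q_jB_j$, so $e^{D(L)}=C_g$.

The adjoint of $L$ is $L^*(x_1,\dots,x_m)=\sum_j c_jB_j^*x_j$. Theorem 2 for $L^*$, with $I$ and $J$ exchanged, shows that $C_r=e^{D(L^*)}$ and that centred Gaussians suffice in (2). By (4), $Q$ is admissible for $L$ if and only if $Q^{-1}$ is admissible for $L^*$. This correspondence changes the signs of both $a_k$ and $\log\det Q_k$. Hence $D(L^*)=D(L)$. ∎

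## 3. The variational argument

Assume $D<\infty$. Replacing an admissible $Q$ by $sQ$ and letting $s\to0$ and $s\to\infty$ shows that

$$\sum_k a_kn_k=0.\tag{7}$$

Fix $M>0$. Let $\mathcal C$ be the class of tuples $\psi=(\psi_k)$ of the form

$$\psi_k(y)=\varphi_k(y)-\pi Q_k[y-z_k]+\text{constant},$$

where $Q$ is admissible, $z_k\in\mathbb R^{n_k}$, and $\varphi_k$ is $M$-Lipschitz with $|\varphi_k|\le M$. Since $\varphi_k$ is bounded, $\psi$ determines $Q$. Define

$$\Phi(\psi)=\sum_k a_k\log\int e^{\psi_k}\;-\;\sup_{x\in\Gamma}\sum_k a_k\psi_k(x_k)\ \in[-\infty,\infty).\tag{8}$$

**Proposition 3.** *$\Phi\le D$ on $\mathcal C$.*

**Proof.** Neither $\Phi$ nor $Q$ changes if we add constants to the $\psi_k$, or if we replace each $\psi_k$ by $\psi_k(\cdot+x_k)$ for some $x\in\Gamma$. Taking $x=(z_U,Lz_U)$, we can therefore *normalize* any $\psi\in\mathcal C$ so that $z_U=0$ and the constants vanish. We measure the width of $\psi$ by

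$$\tau=\sum_k\operatorname{tr}Q_k^{-1}.$$

Let $Y_k$ be a Gaussian vector with mean $z_k$ and covariance $(2\pi Q_k)^{-1}$.

**Step 1. Narrow tuples almost satisfy the bound.** Let $\psi$ be normalized. Then

$$\int e^{\psi_k}=(\det Q_k)^{-1/2}\,\mathbb E\,e^{\varphi_k(Y_k)}.$$

The supremum in (8) is at least the value at $x=0$. Since $z_U=0$, this value is $\sum a_k\varphi_k(0)+\pi\sum c_kQ_k[z_k]$. With $h_k=e^{\varphi_k-\varphi_k(0)}$, we get

$$\Phi(\psi)\le D+\sum_k a_k\log\mathbb E\,h_k(Y_k)-\pi\sum_k c_kQ_k[z_k].$$

The function $h_k$ takes values in $[e^{-2M},e^{2M}]$, is $Me^{2M}$-Lipschitz, and equals $1$ at $0$. Thus

$$|\log\mathbb E\,h_k(Y_k)|\le\min\big(2M,\ Me^{4M}\,\mathbb E|Y_k|\big).$$

Also $\mathbb E|Y_k|\le|z_k|+\sqrt\tau$ and $Q_k[z_k]\ge|z_k|^2/\tau$. Write $\|z\|^2=\sum c_k|z_k|^2$. For a constant $b$ depending only on $M$ and the weights, we obtain

$$\Phi(\psi)\ \le\ D+b\min\big(1,\|z\|+\sqrt\tau\big)-\frac{\|z\|^2}{\tau}\ \le\ D+b\sqrt\tau+\frac{b^2\tau}{4}.\tag{9}$$

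**Step 2. A penalized maximum exists.** Fix $\psi^0\in\mathcal C$ with matrices $Q^0$. We must show that $\Phi(\psi^0)\le D$, so we may assume $\Phi(\psi^0)>-\infty$. For $0<\varepsilon\le1$ let

$$P_\varepsilon(Q)=\sum_k\big(\varepsilon\operatorname{tr}Q_k^{-1}+\varepsilon^2\log\det Q_k\big).$$

Each eigenvalue $\lambda$ of each $Q_k$ contributes at least $\varepsilon^2(\lambda^{-1}+\log\lambda)$. This quantity is positive and tends to infinity as $\lambda\to0$ or $\lambda\to\infty$.

Take a normalized maximizing sequence for $\Phi-P_\varepsilon$ on $\mathcal C$. By the first inequality in (9), both $P_\varepsilon$ and $\|z\|^2/\tau$ stay bounded along it. So $Q$ stays in a compact set of admissible tuples, and $z$ stays bounded. Pass to a subsequence along which $Q$ and $z$ converge and, by Arzelà–Ascoli, each $\varphi_k$ converges pointwise. The limit belongs to $\mathcal C$. The integrals in (8) converge by dominated convergence, and the supremum in (8) is lower semicontinuous under pointwise convergence. Hence the limit $\psi$ maximizes $\Phi-P_\varepsilon$.

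For this maximizer, let $X_k$ be a random vector with density proportional to $e^{\psi_k}$. Let $\mu_k$ be its mean and $K_k$ its covariance matrix, and put $H_k=K_k^{-1}$. The Gaussian tails of $X_k$ justify the differentiations below.

**Step 3. Linear variations: $\mu\in\Gamma$ and $H$ is admissible.** Take any $\theta_V\in V$ and put $\theta_U=L^*\theta_V$. Then

$$\sum_k a_k\,\theta_k\cdot x_k=\langle L^*\theta_V,x_U\rangle-\langle\theta_V,Lx_U\rangle=0\qquad(x\in\Gamma).$$

Add $t\,\theta_k\cdot y$ to each $\psi_k(y)$. Completing the square shows that the new tuple is in $\mathcal C$, with the same $Q$. The supremum in (8) is also unchanged. Therefore the function

$$t\longmapsto\sum_k a_k\log\mathbb E\,e^{t\,\theta_k\cdot X_k}\qquad(t\in\mathbb R)$$

has a maximum at $t=0$. Its first and second derivatives there give

$$\sum_k a_k\,\theta_k\cdot\mu_k=0,\qquad\sum_k a_kK_k[\theta_k]\le0 .$$

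As $\theta_V$ is arbitrary, these say that $L\mu_U=\mu_V$ and $LK_UL^*\le K_V$. Thus $\mu\in\Gamma$, and $H$ is admissible by (4).

**Step 4. A quadratic variation: the maximizer is narrow.** For $t\ge0$ put

$$\psi_k^{(t)}(y)=\psi_k(y)-\pi tH_k[y-\mu_k].$$

This tuple is in $\mathcal C$, with matrices $Q+tH$. By Step 3, $\sum a_kH_k[x_k-\mu_k]\ge0$ on $\Gamma$, so the supremum in (8) does not increase. By (7), the derivative at $t=0$ of the first sum in (8) is

$$-\pi\sum_k a_k\,\mathbb E\,H_k[X_k-\mu_k]=-\pi\sum_k a_k\operatorname{tr}(H_kK_k)=-\pi\sum_k a_kn_k=0.$$

Hence $\Phi(\psi^{(t)})\ge\Phi(\psi)-o(t)$. By maximality, the derivative of $P_\varepsilon(Q+tH)$ at $t=0$ is non-negative. That is,

$$\sum_k\operatorname{tr}(Q_k^{-2}H_k)\le\varepsilon\sum_k\operatorname{tr}(Q_k^{-1}H_k).\tag{10}$$

The ratio of the densities of $X_k$ and $Y_k$ lies in $[e^{-2M},e^{2M}]$. Since $\operatorname{Var}(v\cdot X)=\min_s\mathbb E(v\cdot X-s)^2$, their covariance matrices are comparable with the same factors. Taking inverses gives

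$$2\pi e^{-2M}Q_k\le H_k\le2\pi e^{2M}Q_k .$$

Inserting this in (10), we find

$$\tau\le\varepsilon\,e^{4M}\sum_k n_k.\tag{11}$$

**Conclusion.** By maximality, $P_\varepsilon\ge0$, (9) and (11),

$$\Phi(\psi^0)-P_\varepsilon(Q^0)\le\Phi(\psi)-P_\varepsilon(Q)\le\Phi(\psi)\le D+O(\sqrt\varepsilon).$$

The implied constant does not depend on $\varepsilon$, and $P_\varepsilon(Q^0)\to0$ as $\varepsilon\to0$. Hence $\Phi(\psi^0)\le D$. ∎

## 4. Proof of Theorem 2

Only an approximation remains. Fix an admissible $Q$ and put $g_k(y)=e^{-\pi Q_k[y]}$. Suppose that functions $F_k$ satisfy (5), are Lipschitz, and are bounded above and below by positive constants. Then $\psi_k=\log(F_kg_k)$ defines a tuple in $\mathcal C$ for some $M$, and the supremum in (8) is at most $0$. Proposition 3 gives

$$\prod_{i\in I}\Big(\int F_ig_i\Big)^{c_i}\le e^D\prod_{j\in J}\Big(\int F_jg_j\Big)^{c_j}.\tag{12}$$

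Now let the $f_k$ be as in Theorem 2. Decreasing the $f_i$ and increasing the $f_j$ preserves (5). By the regularity of Lebesgue measure, we may therefore assume that:

- each $f_i$, $i\in I$, is bounded, compactly supported and upper semicontinuous (approximate from below by positive combinations of indicators of compact sets);
- each $f_j$, $j\in J$, is integrable and lower semicontinuous, with values in $[0,\infty]$ (approximate from above by countable positive combinations of indicators of open sets).

Fix $\delta>0$. For $r=1,2,\dots$ define

$$F_{i,r}(y)=\frac1r+\sup_w\big(f_i(w)-r|y-w|\big),\qquad
F_{j,r}(y)=\delta+\min\Big(r,\ \inf_w\big(f_j(w)+r|y-w|\big)\Big).$$

These functions are Lipschitz and bounded above and below by positive constants. By semicontinuity, $F_{i,r}\downarrow f_i$ and $F_{j,r}\uparrow f_j+\delta$ pointwise. So the closed sets

$$Z_r=\Big\{x\in\Gamma:\ \prod_{i\in I}F_{i,r}(x_i)^{c_i}\ge\prod_{j\in J}F_{j,r}(x_j)^{c_j}\Big\}$$

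decrease with $r$. Their intersection is empty, by (5) and $\delta>0$.

They are also bounded for large $r$. Indeed, if $x_U$ lies outside a fixed large ball, then $F_{i,r}(x_i)=1/r$ for some $i$. The left product is then $O(r^{-\min_i c_i})$, uniformly in $x$, while the right product is at least $\prod_j\delta^{c_j}$.

By compactness, some $Z_r$ is empty, and (12) applies to the corresponding functions $F_{k,r}$. Since $f_i\le F_{i,r}$, $F_{j,r}\le f_j+\delta$ and $g_j\le1$, we get

$$\prod_{i\in I}\Big(\int f_ig_i\Big)^{c_i}\le e^D\prod_{j\in J}\Big(\int f_j+\delta\int g_j\Big)^{c_j}.$$

Let $\delta\to0$. Then replace $Q$ by $sQ$ and let $s\downarrow0$, so that $g_i\uparrow1$. Monotone convergence gives (6). This proves Theorem 2, and with it Theorem 1. ∎

## 5. The explicit constant

Lehec [11] also states the value of the constant, and extremizers, when a certain matrix equation has a solution. For completeness we deduce these statements from Theorem 1. The only extra ingredient is the Ball–Barthe determinant inequality, whose proof is included.

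**Corollary 4.** *Suppose that $A>0$ satisfies $A^{-1}=\sum_i c_iB_i^*A_i^{-1}B_i$, where $A_i=B_iAB_i^*$. Then*

$$C=C_r=\left(\frac{\det A}{\prod_i(\det A_i)^{c_i}}\right)^{1/2}.$$

*Equality holds in (1) for $f_i(y)=e^{-A_i^{-1}[y]/2}$, and in the conclusion of (2) for $f_i(y)=e^{-A_i[y]/2}$, $f(x)=e^{-A[x]/2}$.*

**Proof.** Multiplying the hypothesis by $A$ and taking traces gives $\sum c_in_i=n$. We claim that the supremum in (3) is attained at $Q_i=A_i^{-1}$.

Replacing $B_i$ by $A_i^{-1/2}B_iA^{1/2}$ and $Q_i$ by $A_i^{1/2}Q_iA_i^{1/2}$ multiplies the ratio in (3) by a constant. To prove the claim we may thus assume the frame condition: $B_iB_i^*=\mathrm{id}$ and $\sum c_iB_i^*B_i=\mathrm{id}$. We must then show that the ratio is at most $1$.

Put $T=(\sum c_iB_i^*Q_iB_i)^{-1}$ and $T_i=B_iTB_i^*$. If $v$ is a unit vector, then so is $B_i^*v$, and concavity of the logarithm gives $\log(T_i[v])\ge(\log T)[B_i^*v]$. Sum over an orthonormal eigenbasis of $T_i$, and then over $i$ with weights $c_i$. This gives $\sum c_i\log\det T_i\ge\log\det T$. Using $\log\lambda\le\lambda-1$, we conclude that

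$$\log\det T+\sum_i c_i\log\det Q_i\le\sum_i c_i\log\det(Q_iT_i)\le\sum_i c_i\big(\operatorname{tr}(Q_iT_i)-n_i\big)=n-n=0 .$$

This proves the claim, and Theorem 1 gives the formula.

For the original datum, the tuple $(A^{-1},A_1^{-1},\dots,A_m^{-1})$ is therefore admissible for $L=(B_1,\dots,B_m)$ and attains $D(L)$. By (4), its inverse is admissible for $L^*$ and attains $D(L^*)$. By (7), the same holds after dividing either tuple by $2\pi$. These are the stated extremizers. ∎
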